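\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Exact temporal decay rates of the velocity and the magnetic field in the viscous resistive Hall-MHD system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the decay of the velocity and of the magnetic field separately, with all derivatives, for bounded global strong solutions of the Hall-MHD equations in $\R^3$. If $B_0\neq0$ and its moments satisfy Carleman's condition, then $\|\nabla^mB(t)\|_2^2\sim c_mt^{-3/2-l-m}$ with $c_m>0$ and an integer $l\geq1$, whatever the initial velocity. If the initial vorticity has finite moments, the velocity obeys the same kind of law with an integer $k\leq 2l+2$, and so do $u\pm B$ with $k\leq 2l+3$. The last assertion is false without the Hall term. All these exponents occur, and Carleman's condition is sharp. For localized data this removes the smallness and non-degeneracy hypotheses from the lower bounds of Weng (J. Differential Equations 260 (2016), 6504--6524).
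\end{abstract}

\section{Introduction and main results}

This paper concerns the large time behavior of the incompressible viscous resistive Hall-magnetohydrodynamic system
\begin{equation}\label{hmhd}
\begin{cases}
\p_tu+u\cdot\nabla u+\nabla\pi=B\cdot\nabla B+\Delta u,\\
\p_tB-\nabla\times(u\times B)+\nabla\times((\nabla\times B)\times B)=\Delta B,\\
\dv u=\dv B=0,
\end{cases}
\end{equation}
posed in $\R^3\times[0,\infty)$ with divergence free data $(u_0,B_0)$. Here $u$ is the velocity, $B$ the magnetic field and $\pi$ the total pressure. We write $\omega=\nabla\times u$ and $J=\nabla\times B$. The system is used to model magnetic reconnection; see \cite{adfl} for a derivation.

Chae, Degond and Liu \cite{cdl} proved that data in $H^r$, $r>\frac52$, give a unique local solution, which is global and bounded in $H^r$ if the data are small. For $t>0$ this solution lies in every $H^m$, locally uniformly in time \cite[Theorem 1.4(1)]{weng}. By a \emph{global strong solution} we mean such a solution belonging to $L^\infty(0,\infty;H^r)$. It need not be small.

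Upper bounds on the decay were first given by Chae and Schonbek \cite{cs}. Weng \cite{weng} extended them and proved two kinds of lower bounds. His Theorem 1.4 gives, for small solutions,
\[
\|\nabla^mu(t)\|_2^2+\|\nabla^mB(t)\|_2^2\asymp(1+t)^{-\gamma-m},
\]
provided that the heat flow of the data satisfies corresponding bounds and approximates the solution. The approximation is verified there for $\gamma<\frac52$, a range that excludes compactly supported data. For localized data, his Theorem 1.2 follows Schonbek, Schonbek and S\"uli \cite{sss} and bounds the total energy below by $ct^{-5/2}$. This requires the solution to avoid an exceptional set $\mathcal M_0$, defined through space-time integrals of the solution itself.

Among later results, Guterres, Niche, Perusato and Zingano \cite{gnpz} pass from two-sided $L^2$ bounds to two-sided $\dot H^m$ bounds for a class of parabolic systems. Bae, Jung and Shin \cite{bjs} and Jung and Shin \cite{js} obtain separate upper bounds for $u$ and $B$ in \eqref{hmhd}. In \cite{js}, for instance, $|\widehat{B_0}(\xi)|\leq C|\xi|^{-\sigma}$ near $0$, with $-1\leq\sigma<\frac32$, gives $\|B(t)\|_2^2\leq Ct^{-3/2+\sigma}$. For the Navier--Stokes equations, flows with energy $o(t^{-5/2})$ were obtained by Gallay and Wayne \cite{gw} from invariant manifolds and by Brandolese \cite{bra} from symmetries. These works leave open whether a localized solution of \eqref{hmhd} always has an algebraic lower bound, and whether each field has one of its own. We answer both questions when $B_0\neq0$.

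Let $\|\cdot\|_p$ be the $L^p(\R^3)$ norm, $\La=(-\Delta)^{1/2}$, and, throughout, $\tau=\sqrt{1+t}$. We say that a field $f(x,t)$ \emph{has order $k$} if there is a nonzero profile $f_\infty\in\bigcap_mH^m$ such that
\[
\big\|\La^m\big(f(t)-\tau^{-k-3}f_\infty(\cdot/\tau)\big)\big\|_2=o(\tau^{-k-m-3/2})\quad\text{as }t\to\infty,
\]
for every real $m\geq0$. In that case
\begin{equation}\label{law}
\lim_{t\to\infty}t^{\frac32+k+m}\|\La^mf(t)\|_2^2=\|\La^mf_\infty\|_2^2\in(0,\infty)\qquad\text{for all }m\geq0.
\end{equation}

\begin{theorem}[The magnetic field]\label{t1}
Let $(u,B)$ be a global strong solution of \eqref{hmhd}. Assume that $B_0\neq0$ has finite moments satisfying Carleman's condition
\begin{equation}\label{carl}
\sum_{n\geq1}\big\||x|^nB_0\big\|_2^{-1/n}=\infty.
\end{equation}
Then $B$ has order $l$ for some integer $l\geq1$. Its profile $\cB$ is given by $\widehat\cB=P(\xi)e^{-|\xi|^2}$, with $P$ a homogeneous polynomial field of degree $l$.
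\end{theorem}

No localization of $u_0$ is assumed. Condition \eqref{carl} holds if $B_0$ has compact support or decays exponentially, and more generally if $e^{|x|/\log(e+|x|)}B_0\in L^2$.

The next result covers every other linear combination of the two fields.

\begin{theorem}[The velocity and the Els\"asser fields]\label{t2}
Under the assumptions of Theorem \ref{t1}, let $\beta\in\R$ and set
\[
z=u-\beta B,\qquad k^*=\begin{cases}2l+2&\text{if }\beta^2\neq1,\\ 2l+3&\text{if }\beta^2=1.\end{cases}
\]
\begin{enumerate}[(1)]
\item There is $c>0$ such that $\sup_{T\leq t\leq2T}\|z(t)\|_2^2\geq cT^{-3/2-k^*}$ for all large $T$.
\item If $|x|^n\omega_0\in L^2$ for all $n$, then $z$ has order $k$ for some integer $0\leq k\leq k^*$.
\end{enumerate}
\end{theorem}

In particular, for compactly supported data with $B_0\neq0$, both $u$ and $B$ satisfy a law \eqref{law}, with no exceptional set. Moreover, for large $t$,
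\[
\|u(t)\|_2\geq ct^{-1/4}\|B(t)\|_2^2,\qquad \|u(t)\pm B(t)\|_2\geq ct^{-3/4}\|B(t)\|_2^2.
\]
The second bound is due to the Hall term: without that term, $u=B=e^{t\Delta}B_0$ is a solution.

\begin{theorem}[Optimality]\label{t3}
\begin{enumerate}[(1)]
\item Let $\beta\in\R$, and let $l\geq1$ and $0\leq k\leq k^*$ be integers. There is a global strong solution with $\omega_0,B_0\in C_c^\infty$ for which $B$ has order $l$ and $u-\beta B$ has order $k$.
\item Let $R_n>0$, with $R_n/n$ nondecreasing and $\sum 1/R_n<\infty$. There is a global strong solution with $B_0\neq0$ such that
\[
\big\||x|^n(\omega_0,B_0)\big\|_2\leq R_n^n\quad(n\geq1),\qquad \|u(t)\|_2+\|B(t)\|_2\leq Ce^{-t}.
\]
\end{enumerate}
\end{theorem}

Thus the possible pairs of orders of $(u,B)$ in Theorem \ref{t2}(2) are exactly the integer pairs with $l\geq1$ and $0\leq k\leq2l+2$. Also, when $R_n/n$ is nondecreasing, the bounds $\||x|^nB_0\|_2\leq R_n^n$ guarantee an algebraic lower bound if and only if $\sum1/R_n=\infty$. We do not treat weak solutions, nor the analyticity part of \cite{weng}.

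The main step in Theorem \ref{t1} is a unique continuation property at $t=\infty$, proved with two Carleman estimates. The first uses the Gaussian weight of Poon \cite{poon} and Escauriaza \cite{esc}, made convex in time as in Koch and Tataru \cite{kt}. The second uses a weight built from the Poisson kernel. It imitates the harmonic measure arguments of quasi-analyticity theory \cite{koosis}, and it is what reaches the threshold \eqref{carl}. The expansion in derivatives of the Gaussian and the stable manifold constructions follow the ideas of \cite{gw}. Theorem \ref{t2} rests on the fact that a polynomial multiple of a Gaussian is never a nonzero magnetostatic equilibrium in $\R^3$.

\section{Proof of Theorem \ref{t1}}

Constants may depend on the solution. With $v=u-J$, we have
\begin{equation}\label{ind}
\p_tB-\Delta B=F:=\nabla\times(v\times B)=B\cdot\nabla v-v\cdot\nabla B.
\end{equation}
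The field $\omega+B$ solves the same equation with $u$ in place of $v$. We write $g\lessapprox\tau^a$ if $g\leq C_\epsilon\tau^{a+\epsilon}$ for every $\epsilon>0$.

\subsection{Bounds for the derivatives and the tails}

\begin{lemma}\label{basic}
Let $U=(u,B)$. For $t\geq1$ and $m\geq0$ we have $\|\La^mU(t)\|_2\leq C_mt^{-m/2}$.
\end{lemma}

\begin{proof}
Put $a_m=\|\La^mU\|_2$ and $\delta=\|\hat U\|_1\leq C(a_1a_2)^{1/2}$. The Fourier transform of $(\p_t-\Delta)U$ is bounded by $C(|\xi|+|\xi|^2)\,|\hat U|*|\hat U|$. Hence
\[
\tfrac12(a_m^2)'+a_{m+1}^2\leq C_m\delta(a_m+a_{m+1})a_{m+1}.
\]
The energy identity gives $a_1\in L^2(0,\infty)$. Since $U$ is bounded in $H^2$ and Lipschitz in $L^2$, $a_1$ is uniformly continuous. So $a_1\to0$ and $\delta\to0$, and for large $t$
\[
(a_m^2)'+a_{m+1}^2\leq C_m\delta^2a_m^2.
\]
For $m=1$ the right side is at most $Ca_0a_1a_2^2=o(a_2^2)$. Thus $a_2\in L^2$ and $\delta\in L^2$. Gronwall's lemma now gives $a_m^2(t)+\int_s^ta_{m+1}^2\leq C_ma_m^2(s)$ for large $s\leq t$. It follows that $ta_{m+1}^2(t)\leq C_ma_m^2(t/2)$ for large $t$. Induction and interpolation finish the proof.
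\end{proof}

By Lemma \ref{basic}, the $H^r$ bound and the Sobolev inequalities,
\begin{equation}\label{coef}
\|v\|_2\leq C,\quad \|u\|_\infty+\|v\|_\infty+\|\nabla v\|_3\leq C(1+t)^{-3/4},\quad\|\nabla v\|_\infty\leq Ct^{-5/4}\ \ (t\geq1).
\end{equation}
The lemma also shows that, for all $m,n\geq0$ and $\epsilon>0$,
\begin{equation}\label{freq}
\big\||\xi|^m\hat U(t)\big\|_{L^2(|\xi|\geq\tau^{\epsilon-1})}=O(\tau^{-n})\qquad(t\to\infty).
\end{equation}

\begin{lemma}\label{taillem}
For all $a,\rho,L>0$ and $t\geq0$,
\begin{equation}\label{tail}
\|B(t)\|_{L^2(|x|\geq\rho+L/a)}\leq Ce^{1.01a^2t}\big(e^{-L}+\|B_0\|_{L^2(|x|\geq\rho)}\big),
\end{equation}
with $C$ independent of $a,\rho,L,t$. The same holds for $\omega+B$.
\end{lemma}

\begin{proof}
Let $\vp=\min\{a(|x|-\rho)_+,L\}$, $X=\|e^\vp\nabla B\|_2$ and $Y=\|e^\vp B\|_2$. Testing \eqref{ind} with $e^{2\vp}B$ gives
\[
\tfrac12(Y^2)'\leq-X^2+2aXY+C\|v\|_\infty Y(X+aY)\leq(1.01a^2+C\|v\|_\infty^2)Y^2.
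\]
Since $\|v\|_\infty^2$ is integrable, \eqref{tail} follows. For $\omega+B$, replace $v$ by $u$.
\end{proof}

Tails of derivatives are controlled by the interpolation inequality
\begin{equation}\label{ext}
\|f\|_{H^1(|x|>\rho)}\leq C_m\|f\|_{L^2(|x|>\rho)}^{1-1/m}\|f\|_{H^m}^{1/m},
\end{equation}
which holds uniformly for $\rho\geq1$. Take $a=1/\tau$ and $L=\rho/\tau$ in \eqref{tail}. Then $\|B(t)\|_{L^2(|x|\geq2\rho)}\leq C_{n,\epsilon}\rho^{-n}$ for every $n$, whenever $\rho\geq\tau^{1+\epsilon}$. Summing over dyadic $\rho$ and using \eqref{ext} with $m=2$, we obtain
\begin{equation}\label{mom}
\big\||x|^jf(t)\big\|_2\leq C\tau^{j+\epsilon}\|f(t)\|_2+C\tau^{-n}\qquad(t\geq0)
\end{equation}
for $f=B$, with $C=C(j,n,\epsilon)$. If $\omega_0$ has finite moments, \eqref{mom} holds for every linear combination $f$ of $B$, $J$ and $\omega$.

\subsection{Unique continuation at infinite time}

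\begin{proposition}\label{uc}
Under the assumptions of Theorem \ref{t1}, $\|B(t)\|_2$ does not decay faster than every power of $t$.
\end{proposition}

\begin{proof}
Suppose that it does. By interpolation, so do all Sobolev norms of $B$. For $t\geq1$, \eqref{ind} and \eqref{coef} give
\begin{equation}\label{ineq}
|(\p_t-\Delta)B|\leq C\big(t^{-3/4}|\nabla B|+t^{-5/4}|B|\big).
\end{equation}
We introduce a mean frequency $\kappa(t)$ of finite variation. We then show that each dyadic length scale contributes a definite amount to this variation, and that the contributions have infinite sum.

\medskip\noindent\emph{Step 1: the mean frequency.} As in \cite{an}, consider $\lambda=\|\nabla B\|_2^2/\|B\|_2^2$, as long as $B(t)\neq0$. By \eqref{coef}, $\|F\|_2\leq C(1+t)^{-3/4}\|\nabla B\|_2$. Therefore
\[
\lambda'=\frac{-2\|(\Delta+\lambda)B\|_2^2-2\jb{F,(\Delta+\lambda)B}}{\|B\|_2^2}\leq\frac{\|F\|_2^2}{2\|B\|_2^2}\leq C(1+t)^{-3/2}\lambda.
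\]
So $\lambda(t)\leq C\lambda(s)$ for $t\geq s$, and $\lambda$ is bounded. Next,
$(\log\|B\|_2)'=-\lambda+\jb{F,B}/\|B\|_2^2$.
The last term is bounded on $[0,1]$. For $t\geq1$ it is $O(\|\nabla v\|_\infty)=O(t^{-5/4})$, because $\dv v=0$. Hence $B(t)$ never vanishes, and
\begin{equation}\label{Phi}
\|B(t)\|_2\asymp e^{-\Phi(t)},\qquad\Phi(t):=\int_0^t\lambda,\qquad\Phi(2t)\leq C\Phi(t).
\end{equation}
Define $\kappa(t)>0$ by $\kappa(t)^2=\Phi(t)/t=\int_0^1\lambda(\sigma t)\,d\sigma$. It is bounded, and by the Cauchy--Schwarz inequality
\[
2\kappa\kappa'\leq C\int_0^1\sigma(\sigma t)^{-5/4}\lambda(\sigma t)^{1/2}\,d\sigma\leq Ct^{-5/4}\kappa.
\]
As $\kappa$ is positive, this implies
\begin{equation}\label{bv}
\int_1^\infty|\kappa'(t)|\,dt<\infty.
\end{equation}

\medskip\noindent\emph{Step 2: the scales.} Let $R_n=\||x|^nB_0\|_2^{1/n}$. For dyadic $R\geq1$, let $N(R)$ be the largest $n\leq R$ with $R_n\leq R$, or $0$ if there is none. We claim that $\sum_RN(R)/R=\infty$. If $R_n\leq n$ infinitely often, then $N(R)\geq R/2$ infinitely often. Otherwise, for large $R$, at most $N(R)$ indices satisfy $R/2<R_n\leq R$, and the claim follows from \eqref{carl}.

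The scales with $N(R)<R^{0.99}$ have a finite sum. So the series still diverges over the large dyadic $R$ for which $N=N(R)$ satisfies
\begin{equation}\label{good}
R^{0.99}\leq N\leq R,\qquad\|B_0\|_{L^2(|x|\geq\rho)}\leq(R/\rho)^N\quad(\rho>0).
\end{equation}
Fix such an $R$. Constants below do not depend on it.

Both Carleman estimates come from one identity. Given a real weight $\vp(x,t)$, put $w=e^\vp W$ and
\[
K=\vp_t+|\nabla\vp|^2,\qquad\cS=-\Delta-K,\qquad\cA=\p_t+2\nabla\vp\cdot\nabla+\Delta\vp.
\]
Then $e^\vp(\p_t-\Delta)W=\cA w+\cS w$. Integration by parts in $x$ gives
\begin{equation}\label{id}
2\jb{\cA w,\cS w}=\frac d{dt}\jb{\cS w,w}+\int\Big[4\nabla^2\vp(\nabla w,\nabla w)+(K_t+2\nabla\vp\cdot\nabla K-\Delta^2\vp)|w|^2\Big]dx.
\end{equation}

\medskip\noindent\emph{Step 3: there is a constant $K_1\geq3600$ such that}
\begin{equation}\label{first}
\Phi(K_1R^2/N)\geq N.
\end{equation}
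Let $t_0=3600R^2/N$, so that $R\leq t_0\leq N^2$ for large $R$. For $t\geq t_0$ define $L(t)$ and $h(t)$ by
\[
L=N+\frac N2\log\frac t{t_0},\qquad th'=\frac N{40}\Big(2-\sqrt{t_0/t}\Big),\qquad h(t_0)=0.
\]
Then $\frac N{40}\log(t/t_0)\leq h\leq0.1L$. Take $\vp=|x|^2/(8t)+h(t)$. We have $K=h'-|x|^2/(16t^2)$, and \eqref{id} becomes
\[
2t\jb{\cA w,\cS w}=\frac d{dt}\big(t\jb{\cS w,w}\big)+(th')'\|w\|_2^2,\qquad(th')'=\frac N{80}t_0^{1/2}t^{-3/2}.
\]
Moreover,
\[
\|e^\vp\nabla W\|_2^2\leq2\jb{\cS w,w}+2h'\|w\|_2^2\leq t\|\cS w\|_2^2+CNt^{-1}\|w\|_2^2.
\]
If $W$ vanishes near $t=t_0$ and $w$ decays rapidly as $t\to\infty$, these two relations yield
\begin{equation}\label{c1}
\iint te^{2\vp}\big(t^{-3/2}|\nabla W|^2+t^{-5/2}|W|^2\big)\leq Ct_0^{-1/2}\iint te^{2\vp}|(\p_t-\Delta)W|^2.
\end{equation}

To cut $B$ off, apply \eqref{tail} with $a=\sqrt{L/(2t)}$ and $\rho=\sqrt{Lt}/20$. Then $\rho\geq3R\sqrt{t/t_0}$, so $(R/\rho)^N\leq e^{-L}$. Also $\rho+L/a<1.5\sqrt{Lt}$. The $L^2$ tail is thus at most $Ce^{-0.495L}$, and \eqref{ext} with $m=100$ gives
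\begin{equation}\label{t49}
\|B(t)\|_{H^1(|x|>1.5\sqrt{Lt})}\leq Ce^{-0.49L}.
\end{equation}
Let $W=\eta(t/t_0)\chi(x/\sqrt{Lt})B$. Here $\eta$ and $\chi$ are smooth, $\eta=0$ near $1$, $\eta=1$ on $[2,\infty)$, $\chi=1$ on the ball of radius $1.5$, and $\chi$ is supported in the ball of radius $1.6$. On the support of the cutoff we have $\vp\leq0.42L$. For fixed $R$, the weight therefore grows only polynomially in $t$. So \eqref{c1} applies and both sides are finite.

The field $W$ satisfies \eqref{ineq} up to an error $C(|B|+|\nabla B|)$, present only where the cutoff is not constant. For large $R$, the terms from \eqref{ineq} are absorbed by the left side of \eqref{c1}. Using \eqref{t49}, and $L\leq1.35N$ on $[t_0,2t_0]$, we get
\[
\int_{t_0}^\infty t^{-3/2}\|e^\vp W\|_2^2\,dt\leq C\int_{t_0}^{2t_0}te^{0.84L}\,dt+C\int_{t_0}^\infty te^{-0.14L}\,dt\leq e^{2N}.
\]
On $[e^{120}t_0,2e^{120}t_0]$ we have $\vp\geq3N$ and $L\geq60N$. At some time in this interval, therefore, $\|B(t)\|_2\leq\|W(t)\|_2+Ce^{-0.49L}\leq e^{-3N/2}$. By \eqref{Phi} this proves \eqref{first}.

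\medskip\noindent\emph{Step 4: a drop of the mean frequency.} Define $T=T(R)$ by $T\Phi(T)=(60R)^2$, and write $\kappa=\kappa(T)$ in this step. By \eqref{first}, $T\leq K_1R^2/N$. Hence
\begin{equation}\label{kap}
\kappa T=60R,\qquad cN/R\leq\kappa\leq C,\qquad T\geq cR.
\end{equation}
We shall prove that
\begin{equation}\label{drop}
\kappa(T/2)\geq\kappa(T)+cN/R.
\end{equation}
For $y\in\R^3$ and $0\leq s\leq30$, set
\[
g(y,s)=\frac{1+s}{(1+s)^2+|y|^2},\qquad f(y,s)=\frac12\Big(1-\frac s{30}\Big)^2-g(y,s).
\]
All derivatives of $f$ are bounded, and
\begin{equation}\label{fv}
f\leq\tfrac12,\qquad f(y,0)\leq0\ \text{ for }|y|\leq1,\qquad f(y,30)\leq0,\qquad f(y,15)\geq\tfrac1{16}.
\end{equation}
Since $g$ is a convex function of $|y|^2$, the largest eigenvalue of $\nabla_y^2g$ is the second radial derivative. This equals $-g_{ss}$, because $g$ is harmonic in the two variables $(|y|,s)$. So, with $\mu=g_{ss}$,
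\begin{equation}\label{sub}
\nabla_y^2f\geq\mu I,\qquad f_{ss}+\mu=\tfrac1{900}.
\end{equation}
For a small $\theta\in(0,1)$, take
\[
\vp(x,t)=\kappa^2t+\theta Nf\Big(\frac x{4R},\frac{\kappa t}{2R}\Big)\quad(0\leq t\leq T),\qquad M=\frac{\theta N}{16R^2}.
\]
By \eqref{kap}, with constants independent of $\theta$,
\begin{gather*}
|\nabla\vp|\leq C\theta\kappa,\qquad K=\kappa^2(1+O(\theta)),\qquad\nabla^2\vp\geq M\mu I,\qquad|\Delta^2\vp|\leq CMR^{-2},\\
K_t+2\nabla\vp\cdot\nabla K=\vp_{tt}+4\nabla\vp\cdot\nabla\vp_t+4\nabla^2\vp(\nabla\vp,\nabla\vp)=4\kappa^2M(f_{ss}+O(\theta)).
\end{gather*}
We also have
\[
\int\mu|\nabla w|^2dx=\int\Big[\mu\, w\cdot\cS w+\big(\mu K+\tfrac12\Delta_x\mu\big)|w|^2\Big]dx.
\]
Let $W$ vanish near $t=0$ and $t=T$, and let $\|\cdot\|$ be the space-time $L^2$ norm. From \eqref{id} and \eqref{sub},
\[
\|\cA w+\cS w\|^2\geq\|\cS w\|^2+4\kappa^2M\Big(\frac1{900}-C\theta-\frac C{(\kappa R)^2}\Big)\|w\|^2-CM\|w\|\|\cS w\|.
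\]
Here $\kappa R\geq cN$ and $M\leq C\kappa^2/N$. Fix $\theta$ small. For large $R$, the right side is at least $\frac12\|\cS w\|^2+c\kappa^2M\|w\|^2$. Since $\|\nabla w\|^2\leq\kappa^{-2}\|\cS w\|^2+C\kappa^2\|w\|^2$, we conclude that
\begin{equation}\label{c2}
M\iint e^{2\vp}\big(|\nabla W|^2+\kappa^2|W|^2\big)\leq C\iint e^{2\vp}|(\p_t-\Delta)W|^2.
\end{equation}

Let $t_1=R^{0.9}$ and $W=\eta(t)B$, where now $\eta\in C_c^\infty(t_1,T)$ equals $1$ on $[t_1+1,T-1]$ and $|\eta'|\leq2$. By \eqref{good} and \eqref{kap}, $M\geq cR^{-1.01}$ and $M\kappa^2\geq cR^{-1.03}$. These dominate $t_1^{-3/2}$ and $t_1^{-5/2}$ respectively, so the terms from \eqref{ineq} are absorbed in \eqref{c2}. This leaves
\[
M\kappa^2\int_{T/2}^{T/2+1}\|e^\vp B\|_2^2\,dt\leq C\Big(\int_{t_1}^{t_1+1}+\int_{T-1}^T\Big)\|e^\vp B\|_2^2\,dt.
\]
We estimate the three integrals using \eqref{Phi}, \eqref{fv} and the boundedness of $\vp_t$ and $\Phi'$.

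On $[T-1,T]$ we have $\vp\leq\kappa^2T+C=\Phi(T)+C$, so $\|e^\vp B\|_2\leq C$.

On $[t_1,t_1+1]$ we have $\vp\leq Ct_1$ for $|x|\leq4R$, and $\vp\leq Ct_1+N/2$ everywhere. By \eqref{tail} with $\rho=3R$, $L=N$ and $a=N/R$, we also have $\|B\|_{L^2(|x|\geq4R)}\leq e^{Ct_1-N}$. Thus $\|e^\vp B\|_2\leq e^{Ct_1}=e^{o(N)}$.

On $[T/2,T/2+1]$ we have $\vp\geq\kappa^2T/2+\theta N/16-C$.

Together these give $\Phi(T/2)\geq\kappa^2T/2+\theta N/20$ for large $R$. Equivalently,
\[
\kappa(T/2)^2\geq\kappa^2+\frac{\theta\kappa N}{600R}.
\]
Since $\kappa\geq cN/R$, this proves \eqref{drop}.

\medskip\noindent\emph{Step 5: summation.} If $t\in[T(R)/2,T(R)]$, then $R^2\asymp t\Phi(t)$ by \eqref{Phi}. So these intervals have bounded overlap as $R$ runs over dyadic numbers. By \eqref{drop} and \eqref{bv}, the sum of $N(R)/R$ over the scales \eqref{good} is finite. This contradicts Step 2.
\end{proof}

\subsection{The asymptotic profile}

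The following linear estimate is used in all three theorems. Fix an integer $n\geq0$, write $\jb\xi=(1+|\xi|^2)^{1/2}$, and for real $\nu,s$ set
\[
\|f\|_{\nu,s}=\max_{|\alpha|\leq n}\ \sup_{t\geq0,\ \xi}\ \tau^{\nu-|\alpha|}\jb{\tau\xi}^s|\p_\xi^\alpha\hat f(\xi,t)|.
\]
Let $\|f_0\|_{(s)}$ be the same quantity at $t=0$. Note that $\|\nabla f\|_{\nu+1,s-1}\leq C\|f\|_{\nu,s}$. Let $\cJ_\nu$ denote the Taylor polynomial at $\xi=0$ of degree less than $\nu$; it is zero if $\nu<0$. For a polynomial $p$, define $G_p$ by $\widehat{G_p}=p(\xi)e^{-\tau^2|\xi|^2}$.

\begin{lemma}\label{lin}
Let $\nu\notin\mathbb Z$ and $n>\nu$. Let $f$ be the Duhamel solution of $\p_tf-\Delta f=F$, $f(0)=f_0$, and assume that $A=\|f_0\|_{(s)}+\|F\|_{\nu+2,s-2}<\infty$. Then
\begin{equation}\label{pdef}
p=\cJ_\nu(e^{|\xi|^2}\hat f_0)+\int_0^\infty\cJ_\nu(e^{\tau^2|\xi|^2}\hat F)\,dt
\end{equation}
is a polynomial with coefficients $O(A)$, and $\|f-G_p\|_{\nu,s}\leq CA$.
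\end{lemma}

\begin{proof}
Take $A=1$. Write $\sigma=\sqrt{1+t'}$ and $g=e^{\sigma^2|\xi|^2}\hat F(t')$, so that $|\p^\alpha g|\leq C\sigma^{|\alpha|-\nu-2}e^{2\sigma^2|\xi|^2}$. Duhamel's formula gives
\begin{align*}
\hat f-\widehat{G_p}={}&e^{-\tau^2|\xi|^2}\Big[(1-\cJ_\nu)(e^{|\xi|^2}\hat f_0)+\int_{\sigma\leq\tau/2}(1-\cJ_\nu)g\,dt'-\int_{\sigma>\tau/2}\cJ_\nu g\,dt'\Big]\\
&+\int_{\tau/2<\sigma\leq\tau}e^{-(t-t')|\xi|^2}\hat F(t')\,dt'.
\end{align*}
A coefficient of degree $j<\nu$ in $\cJ_\nu g$ is $O(\sigma^{j-\nu-2})$. Its integral over $\sigma>\tau/2$ is $O(\tau^{j-\nu})$. This bounds the third term and shows that \eqref{pdef} converges.

Let $n_0$ be the least nonnegative integer above $\nu$. For $\sigma\leq\tau/2$ and $|\alpha|\leq n$, Taylor's formula gives
\[
|\p^\alpha(1-\cJ_\nu)g|\leq C\sigma^{n_0-\nu-2}\tau^{|\alpha|-n_0}\jb{\tau\xi}^{n_0}e^{\tau^2|\xi|^2/2}.
\]
Since $\int_{\sigma\leq\tau/2}\sigma^{n_0-\nu-2}dt'\leq C\tau^{n_0-\nu}$, this bounds the second term. The first is treated in the same way, with $\sigma=1$, when $\tau\geq2$, and directly when $\tau\leq2$.

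The $\alpha$-th derivative of the last integrand is at most $C\tau^{|\alpha|-\nu-2}\jb{\tau\xi}^{2-s}e^{-(t-t')|\xi|^2/2}$. It remains to note that $\int_0^te^{-(t-t')|\xi|^2/2}dt'\leq C\tau^2\jb{\tau\xi}^{-2}$.
\end{proof}

If $f_0$ and $F$ are divergence free, then $\xi\cdot p=0$, and hence $p(0)=0$.

We can now finish the proof of Theorem \ref{t1}. Let $b$ be the supremum of the $b'$ with $\|B\|_2=O(\tau^{-b'})$. By Proposition \ref{uc}, $0\leq b<\infty$. From \eqref{coef} and \eqref{mom}, $\||x|^jv\times B\|_1\lessapprox\tau^{j-b}$ for all $j$. So the source in \eqref{ind} satisfies $\|F\|_{\nu+2,-2}<\infty$ for $\nu<b-1$.

Choose a non-integer $\nu\in(b-\frac54,b-1)$. Lemma \ref{lin} gives $|\hat B-\widehat{G_p}|\leq C\tau^{-\nu}$. We use this for $|\xi|\leq\tau^{\epsilon-1}$, with $\epsilon$ small depending on $m$, and \eqref{freq} elsewhere. The result is
\begin{equation}\label{Berr}
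\|\La^m(B-G_p)\|_2=O(\tau^{-m-b-1/4})\qquad\text{for all }m\geq0.
\end{equation}
If $p\neq0$ has lowest degree $l$, then $\|G_p\|_2\asymp\tau^{-l-3/2}$. The definition of $b$ therefore forces $p\neq0$ and $b=l+\frac32$. Since $\deg p<\nu<l+1$, the polynomial $p$ is homogeneous. Since $p(0)=0$, we have $l\geq1$. This proves Theorem \ref{t1} with $P=p$. \qed

\section{Proof of Theorem \ref{t2}}

From \eqref{hmhd}, the field $z=u-\beta B$ satisfies
\begin{equation}\label{zeq}
\p_tz-\Delta z+(z+2\beta B)\cdot\nabla z+\nabla\pi=\cD(B\cdot\nabla B),\qquad\cD=(1-\beta^2)+\beta\,\nabla\times.
\end{equation}
Let $\cD_0$ be the part of $\cD$ of lowest order. Thus $\cD_0=1-\beta^2$ if $\beta^2\neq1$, and $\cD_0=\beta\,\nabla\times$ if $\beta^2=1$. Put $B^*=G_P=\tau^{-l-3}\cB(x/\tau)$. By \eqref{Berr} and \eqref{mom},
\begin{equation}\label{BB}
\big\||x|^j(B\otimes B-B^*\otimes B^*)\big\|_1\lessapprox\tau^{j-2l-3-1/4}.
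\end{equation}
The leading part of the force in \eqref{zeq} is
\begin{equation}\label{force}
\cD_0(B^*\cdot\nabla B^*)=\tau^{-k^*-5}\big[\cD_0(\cB\cdot\nabla\cB)\big](x/\tau).
\end{equation}

\subsection{The Lorentz force of the profile}

We must show that the pressure cannot absorb \eqref{force}. Rapid decay of $\cB$ would not suffice, since Gavrilov \cite{gav} constructed compactly supported steady Euler flows. The dimension also matters: $x^\perp e^{-|x|^2/4}$ is a steady Euler flow in the plane.

\begin{lemma}\label{liou}
Let $\cB=q(x)e^{-|x|^2/4}$ be divergence free in $\R^3$, where $q\neq0$ is a real polynomial field. Then $\nabla\times(\cB\cdot\nabla\cB)\neq0$.
\end{lemma}

\begin{proof}
The divergence condition reads $\dv q=\frac12x\cdot q$. Hence
\[
\cB\cdot\nabla\cB=Qe^{-|x|^2/2},\qquad Q=q\cdot\nabla q-(\dv q)q.
\]
Suppose that the curl vanishes, that is, $\nabla\times Q=x\times Q$. Let $a\neq0$ be the homogeneous part of $q$ of highest degree $d$. The terms of degree $d+1$ in the divergence condition, and of degree $2d$ in the curl condition, give
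\[
x\cdot a=0,\qquad x\times\big(a\cdot\nabla a-(\dv a)a\big)=0.
\]
On the open cone where $a\neq0$, put $e=a/|a|$. This field is homogeneous of degree $0$ and orthogonal to $x$. Moreover
\[
e\cdot\nabla e-(\dv e)e=|a|^{-2}\big(a\cdot\nabla a-(\dv a)a\big)
\]
is parallel to $x$. Taking the scalar product with $e$ gives $\dv e=0$. Differentiating $x\cdot e=0$ along $e$ gives $x\cdot(e\cdot\nabla e)=-1$. Therefore
\[
e\cdot\nabla e=-x/|x|^2.
\]
Let $E$ be the Jacobian matrix of $e$. The divergence of the last equation is $\tr E^2=-|x|^{-2}$.

On the other hand, $Ex=0$ and $Ee=-x/|x|^2$. So $E$ is nilpotent on the invariant plane spanned by $x$ and $e$. Since $\tr E=0$, its third eigenvalue vanishes too. Thus $\tr E^2=0$, a contradiction.
\end{proof}

The profile in Theorem \ref{t1} has this form. A nonzero divergence free Schwartz field has nonzero curl, so for every $\beta$
\begin{equation}\label{nonzero}
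\nabla\times\cD_0(\cB\cdot\nabla\cB)\neq0.
\end{equation}

\subsection{The lower bound for arbitrary initial velocity}

By \eqref{nonzero} there is a divergence free $\psi\in C_c^\infty$ with $\int\psi\cdot\cD_0(\cB\cdot\nabla\cB)=1$. Fix $0\leq\eta\in C_c^\infty(1,2)$, $\eta\neq0$. Test \eqref{zeq} with $\eta(t/T)\psi(x/\tau)$, and move all derivatives onto the test function.

By \eqref{BB} and \eqref{force}, the right side is at least $cT^{-k^*/2}$ for large $T$. Since $z$ and $B$ are bounded in $L^2$, the left side is at most $C(T^{3/4}+T^{1/2})\sup_{[T,2T]}\|z\|_2$. This proves (1).

\subsection{The exact rate}

The field $\zeta=\nabla\times z=\omega-\beta J$ solves
\begin{equation}\label{zeta}
\p_t\zeta-\Delta\zeta=F_1:=\nabla\times\big[z\times\zeta-2\beta\,\p_j(B_jz)+\cD\,\p_j(B_jB)\big],
\end{equation}
with summation over $j$. We first find a self-similar response to $F^*=\nabla\times\cD_0(B^*\cdot\nabla B^*)$.

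We have $\widehat{F^*}=\tau^{-k^*-3}H(\tau\xi)$, where $H$ is a polynomial multiple of $e^{-|\xi|^2/2}$. It is nonzero by \eqref{nonzero}. Since $\cB\otimes\cB$ is even, $H(-\xi)=(-1)^{k^*}H(\xi)$. Expand $e^{|\xi|^2}H=\sum_jH_j$ in homogeneous polynomials. By parity $H_{k^*+1}=0$, which is why no logarithm appears. Define
\[
Y(\xi)=2e^{-|\xi|^2}\sum_{j\neq k^*+1}\frac{H_j(\xi)}{j-k^*-1}.
\]
For each $\alpha$, $\sum_j|\p^\alpha H_j|$ is bounded by a polynomial times $e^{|\xi|^2/2}$. So $Y$ is a nonzero Schwartz field of parity $(-1)^{k^*}$, with $\xi\cdot Y=0$. It satisfies
\[
\tfrac12\big(\xi\cdot\nabla-k^*-1\big)Y+|\xi|^2Y=H.
\]
Thus $\widehat{\zeta^*}=\tau^{-k^*-1}Y(\tau\xi)$ defines a solution of $\p_t\zeta^*-\Delta\zeta^*=F^*$.

Now let $b$ be the supremum of the $b'\leq k^*+\frac32$ with $\|z\|_2=O(\tau^{-b'})$. By \eqref{freq}, $\|\zeta\|_2\lessapprox\tau^{-b-1}$. Then \eqref{mom} gives
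\[
\big\||x|^jz\times\zeta\big\|_1\lessapprox\tau^{j-b-1},\qquad\big\||x|^jB\otimes z\big\|_1\lessapprox\tau^{j-b}.
\]
Together with \eqref{BB} and $b\leq k^*+\frac32$, this shows that $\|F_1-F^*\|_{\nu+2,-3}<\infty$ for all $\nu<b-\frac14$.

Choose a non-integer $\nu\in(b-\frac38,b-\frac14)$ and apply Lemma \ref{lin} to $\zeta-\zeta^*$ with $s=-1$. We obtain a polynomial $p$ with $\xi\cdot p=0$, $\deg p\leq k^*+1$ and
\[
|\hat\zeta-\widehat{\zeta^*}-\widehat{G_p}|\leq C\tau^{-\nu}\jb{\tau\xi}.
\]
Recall that $\hat z=i\xi\times\hat\zeta/|\xi|^2$, and let $\tilde z$ be obtained from $\zeta^*+G_p$ by the same formula. The function $|\xi|^{-1}$ is locally square integrable. Splitting the frequencies as in \eqref{Berr}, we find
\[
\|\La^m(z-\tilde z)\|_2=O(\tau^{-m-b-1/8})\qquad\text{for all }m\geq0.
\]
A nonzero homogeneous part of $p$ of degree $k+1\geq1$ contributes to $\tilde z$ a self-similar field of order $k$. The contribution of $\zeta^*$ has order $k^*$.

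If $b<k^*+\frac32$, the contribution of $\zeta^*$ is negligible. The definition of $b$ forces $p\neq0$, with lowest degree $k+1$ where $k=b-\frac32$. So $z$ has order $k$, and $0\leq k<k^*$.

If $b=k^*+\frac32$, then $p$ has no terms of degree below $k^*+1$. Hence $\tilde z$ is self-similar, and the curl of its profile has Fourier transform $Y+pe^{-|\xi|^2}$. The two terms have opposite parity and $Y\neq0$, so they cannot cancel. Thus $z$ has order $k^*$, and (2) is proved. \qed

\section{Proof of Theorem \ref{t3}}

We take the real divergence free fields $(\zeta,B)$ as unknowns, with $\hat z=i\xi\times\hat\zeta/|\xi|^2$ and $u=z+\beta B$. For $z,B\in L^\infty(0,\infty;H^4)$, system \eqref{hmhd} is equivalent to \eqref{zeta} together with
\begin{equation}\label{Beq}
\p_tB-\Delta B=F_2:=\nabla\times\big[z\times B-\p_j(B_jB)\big].
\end{equation}
We use the elementary bounds
\begin{equation}\label{conv}
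\big(|\xi|^{-1}\jb\xi^{-6}\big)*\jb\xi^{-s}+\jb\xi^{-s}*\jb\xi^{-s}\leq C\jb\xi^{-s},\qquad s=6,7.
\end{equation}
When a convolution involving $\hat z$ is differentiated, all derivatives are placed on the other factor.

\subsection{Solutions with prescribed orders}

Let $e_3=(0,0,1)$, $\nu_2=l+\frac12$ and $P_2=(i\xi_3)^{l-1}\,i\xi\times e_3$. Set
\[
(\nu_1,P_1)=\begin{cases}\big(k+\frac32,\ (i\xi_3)^k\,i\xi\times e_3\big)&\text{if }k<k^*,\\[2pt]\big(k+\frac12,\ 0\big)&\text{if }k=k^*.\end{cases}
\]
In both cases $k+\frac12\leq\nu_1\leq k^*+\frac12$. Take $n=2l+5$, and work in the Banach space with norm
\[
\|(\zeta,B)\|_X=\|\zeta\|_{k+1/2,6}+\|B\|_{l,7}.
\]
By \eqref{conv} and scaling,
\[
\|z\times\zeta\|_{2k+3,6}+\|z\otimes B\|_{k+l+5/2,7}+\|B\otimes B\|_{2l+3,7}\leq C\|(\zeta,B)\|_X^2.
\]
Counting derivatives in \eqref{zeta} and \eqref{Beq}, we get
\begin{equation}\label{quad}
\|F_1\|_{\nu_1+2,4}+\|F_2\|_{\nu_2+2,5}\leq C\|(\zeta,B)\|_X^2.
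\end{equation}
The same bounds hold for the associated bilinear maps.

Consider polynomial fields $p$ of degree less than $\nu_i$, with real coefficients in $i\xi$ and with $\xi\cdot p=0$. Each has the form $i\xi\times q$ with $q$ a polynomial, because a homogeneous part $p_d$ of degree $d$ satisfies $\xi\times(\nabla_\xi\times p_d)=-(d+1)p_d$. Finitely many moments of a $C_c^\infty$ field can be prescribed at will. So there is a linear map $\mathcal E_i$ from these polynomials to curls of real $C_c^\infty$ fields such that $\cJ_{\nu_i}(e^{|\xi|^2}\widehat{\mathcal E_ip})=p$.

Given $(\zeta,B)\in X$, let $f_i$, $i=1,2$, solve $\p_tf_i-\Delta f_i=F_i$ with
\[
f_i(0)=\mathcal E_i\Big(\ve P_i-\int_0^\infty\cJ_{\nu_i}(e^{\tau^2|\xi|^2}\hat F_i)\,dt\Big).
\]
The polynomial \eqref{pdef} of $f_i$ is then $\ve P_i$. By Lemma \ref{lin} and \eqref{quad}, the map $(\zeta,B)\mapsto(f_1,f_2)$ is the sum of a constant of size $O(\ve)$ and a bounded quadratic map on $X$. For small $\ve>0$ it has a fixed point. This gives a solution of \eqref{hmhd} bounded in $H^4$, with $B_0$ and $\omega_0=\zeta_0+\beta\nabla\times B_0$ in $C_c^\infty$.

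By Lemma \ref{lin}, $\|B-G_{\ve P_2}\|_{\nu_2,7}$ and $\|\zeta-G_{\ve P_1}\|_{\nu_1,6}$ are finite. Hence $\|B\|_2\asymp\tau^{-l-3/2}$. Likewise $\|z\|_2\asymp\tau^{-k-3/2}$ for large $t$ if $k<k^*$, while $\|z\|_2=O(\tau^{-k^*-1})$ if $k=k^*$. By Theorems \ref{t1} and \ref{t2}, both fields have integer orders, that of $z$ being at most $k^*$. These orders must be $l$ and $k$, which proves (1).

\subsection{Exponential decay when Carleman's condition fails}

Take $\beta=0$, and write $Z=(\omega,B)$ and $F=(F_1,F_2)$. Let $L_0=1$ and $L_n=R_n/n$. Then $L_n\to\infty$, because $\sum1/R_n<\infty$. For a smooth function $g(\xi)$ put
\[
[g](\xi)=\sum_\alpha\frac{|\p^\alpha g(\xi)|}{\alpha!\,L_{|\alpha|}^{|\alpha|}}.
\]
Since $L_n^n\geq L_j^jL_{n-j}^{n-j}$, we have $[gh]\leq[g][h]$. Also $[g*h]\leq|g|*[h]$. Cauchy's estimates on small polydiscs give $[\xi_j]\leq C\jb\xi$ and, for $t\geq0$,
\begin{equation}\label{heat}
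[e^{-t|\xi|^2}]\leq Ce^{-0.9t|\xi|^2}\leq Ce^{-t-t|\xi|^2/10}\ \ \big(|\xi|^2\geq\tfrac54\big),\qquad[e^{t|\xi|^2}]\leq Ce^{1.9t}\ \ \big(|\xi|^2\leq\tfrac74\big).
\end{equation}

We need cutoffs $\chi$ with $[\chi]$ bounded, and use the standard construction \cite[Section 1.4]{hor}. Convolving an indicator function with radial mollifiers of summable radii $d_1,d_2,\dots$ gives $|\p^\alpha\chi|\leq C_0^n/(d_1\cdots d_n)$, where $n=|\alpha|$ and $C_0$ is absolute. Take $d_j=\min\{\epsilon,A/R_j\}$ with $A>3eC_0$. Then $\sum d_j\to0$ as $\epsilon\to0$, and
\[
[\chi]\leq C_\epsilon\sum_n\frac{(3C_0n/A)^n}{n!}<\infty.
\]
Choose such a radial $\chi$, equal to $1$ for $|\xi|^2\leq\frac54$ and supported in $|\xi|^2\leq\frac74$. Choose another one, $\chi_1\neq0$, supported in $2\leq|\xi|^2\leq3$. We solve
\[
\hat Z=\ve e^{-t|\xi|^2}(0,\ \chi_1\,i\xi\times e_3)+\int_0^t(1-\chi)e^{-(t-t')|\xi|^2}\hat F(t')\,dt'-\int_t^\infty\chi e^{(t'-t)|\xi|^2}\hat F(t')\,dt'
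\]
in the norm $\|Z\|_*=\sup_{t,\xi}e^t\jb\xi^6[\hat Z(t)](\xi)$. By \eqref{conv}, $[\hat F(t)]\leq Ce^{-2t}\jb\xi^{-4}\|Z\|_*^2$. By \eqref{heat}, both integrals are then bounded quadratic maps for this norm. In the first, the time integration recovers the factor $\jb\xi^{-2}$. The second converges because $1.9<2$.

For small $\ve>0$ we obtain a solution of \eqref{zeta} and \eqref{Beq} that differs from the first term by $O(\ve^2)$. In particular $B_0\neq0$, and $\|(u,B)(t)\|_{H^4}\leq Ce^{-t}$. Finally, $|x|^n\leq3^{n/2}\max_j|x_j|^n$ and Plancherel's theorem give
\[
\big\||x|^nZ(0)\big\|_2\leq C\ve\,3^{n/2}n!\,L_n^n\leq C'\ve R_n^n,
\]
since $\sqrt3<e$. Taking $\ve\leq1/C'$ proves (2). \qed

\begin{thebibliography}{99}
\bibitem{adfl} M. Acheritogaray, P. Degond, A. Frouvelle, J.-G. Liu, Kinetic formulation and global existence for the Hall-magneto-hydrodynamics system, Kinet. Relat. Models 4 (2011), 901--918.
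\bibitem{an} S. Agmon, L. Nirenberg, Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space, Comm. Pure Appl. Math. 20 (1967), 207--229.
\bibitem{bjs} H. Bae, J. Jung, J. Shin, On the temporal estimates for the incompressible Navier--Stokes equations and the Hall-magnetohydrodynamic equations, arXiv:2404.16290.
\bibitem{bra} L. Brandolese, Space-time decay of Navier--Stokes flows invariant under rotations, Math. Ann. 329 (2004), 685--706.
\bibitem{cdl} D. Chae, P. Degond, J.-G. Liu, Well-posedness for Hall-magnetohydrodynamics, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 555--565.
\bibitem{cs} D. Chae, M. Schonbek, On the temporal decay for the Hall-magnetohydrodynamic equations, J. Differential Equations 255 (2013), 3971--3982.
\bibitem{esc} L. Escauriaza, Carleman inequalities and the heat operator, Duke Math. J. 104 (2000), 113--127.
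\bibitem{gw} Th. Gallay, C. E. Wayne, Long-time asymptotics of the Navier--Stokes and vorticity equations on $\R^3$, Phil. Trans. R. Soc. Lond. A 360 (2002), 2155--2188.
\bibitem{gav} A. V. Gavrilov, A steady Euler flow with compact support, Geom. Funct. Anal. 29 (2019), 190--197.
\bibitem{gnpz} R. H. Guterres, C. J. Niche, C. F. Perusato, P. R. Zingano, Upper and lower $\dot H^m$ estimates for solutions to parabolic equations, arXiv:2206.11979.
\bibitem{hor} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, Springer, 1983.
\bibitem{js} J. Jung, J. Shin, Eventual regularity and asymptotic behavior of Leray--Hopf weak solutions for the Hall-MHD system, arXiv:2606.03542.
\bibitem{kt} H. Koch, D. Tataru, Carleman estimates and unique continuation for second order parabolic equations with nonsmooth coefficients, Comm. Partial Differential Equations 34 (2009), 305--366.
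\bibitem{koosis} P. Koosis, The Logarithmic Integral I, Cambridge University Press, 1988.
\bibitem{poon} C.-C. Poon, Unique continuation for parabolic equations, Comm. Partial Differential Equations 21 (1996), 521--539.
\bibitem{sss} M. E. Schonbek, T. P. Schonbek, E. S\"uli, Large-time behaviour of solutions to the magnetohydrodynamics equations, Math. Ann. 304 (1996), 717--756.
\bibitem{weng} S. Weng, On analyticity and temporal decay rates of solutions to the viscous resistive Hall-MHD system, J. Differential Equations 260 (2016), 6504--6524. Theorem numbers refer to arXiv:1412.8239.
\end{thebibliography}

\end{document}
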